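\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\ex}{ex}
\renewcommand\labelenumi{(\roman{enumi})}

\title{The Complexity of Nash Flows Over Time\\ with and without Spillback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nash flows over time describe selfish traffic in networks with queues. Sering and
Vargas Koch proved that they exist even when arcs have bounded storage, by assembling
them phase by phase from static flows called \emph{spillback thin flows}. Their proof
rests on Brouwer's theorem. It leaves open how hard it is to compute one phase and
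whether finitely many phases suffice. We answer both questions. A rational spillback
thin flow of polynomial size always exists, and finding one is PPAD-complete. A
spillback thin flow in which no arc is throttled can be found in polynomial time
whenever there is one. In particular, the \emph{thin flows with resetting} of Koch and
Skutella can be computed in polynomial time on every network, which had been open
since their introduction. Finally, we give a network with spillback on $14$ nodes in
which every Nash flow over time has infinitely many phases in a bounded time interval.
\end{abstract}

\section{Introduction}

A traffic model helps a planner only if its predictions can be computed. It must also
account for the space that vehicles occupy: a jam that fills a road blocks the junction
behind it, and so delays drivers who are heading elsewhere. This effect is called
\emph{spillback}. We show that, for dynamic equilibria, spillback is what separates a
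tractable problem from a hard one.

\paragraph{Flows over time.}
Flows whose particles need time to cross an arc go back to Ford and
Fulkerson~\cite{FF}. In the deterministic queuing model of Vickrey~\cite{Vic}, flow in
excess of the capacity of an arc waits in a queue of unlimited size. Koch and
Skutella~\cite{KS} showed that the derivatives of an equilibrium in this model form
static flows with node labels, the \emph{thin flows with resetting}. Cominetti, Correa
and Larr\'e~\cite{CCL} proved that these exist and have unique labels. An equilibrium
can therefore be built from \emph{phases}, with one thin flow for each phase.

\paragraph{Dynamic equilibria.}
Uniqueness and long-term behavior in the Koch--Skutella model are by now well
understood~\cite{CCO,OSV}, and there may be exponentially many phases~\cite{CCO}.
Recent work treats the long-term behavior under tolls~\cite{GRV}. Much less is known
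about computing a single phase. The problem lies in PPAD~\cite{CCL} and can be written
as a linear complementarity problem~\cite{Kai}. To our knowledge, polynomial algorithms
were known only for special cases, namely without resetting arcs~\cite{KS} and for
series-parallel networks, the latter due to Kaiser~\cite{Kai}.

Sering and Vargas Koch~\cite{SVK} added spillback and kinematic waves to the model; see
also~\cite{IS}. Their main result is a constructive existence theorem. Each phase is
given by a \emph{spillback thin flow}, whose existence follows from a variational
inequality and which they compute by a mixed integer program with quadratic
constraints. If the phases accumulate, they pass to the limit and continue. They ask
for an efficient algorithm or a hardness result for thin flows, both with and without
spillback. They also report experiments suggesting that the number of phases is finite.

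\paragraph{Our contribution.}
We sharpen this existence theorem and determine how far it can be made algorithmic.
\begin{enumerate}
\item Every rational instance has a rational spillback thin flow of polynomial encoding
length, and finding one is in PPAD (Theorem~\ref{thm:ppad}).
\item In polynomial time one can find a spillback thin flow whose spillback factors all
equal $1$, or decide that there is none (Theorem~\ref{thm:poly}). Hence, in the
Koch--Skutella model, thin flows can be computed in polynomial time on all networks,
and Nash flows over time in time polynomial in the input size and the number of phases
(Corollary~\ref{cor:ks}).
\item In general, computing a spillback thin flow is PPAD-complete. Hard instances
arise already in the second phase of a Nash flow over time that starts in an empty
network (Theorem~\ref{thm:hard}).
\item There is a network in which every Nash flow over time has infinitely many phases
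before time $2$ (Theorem~\ref{thm:zeno}). So the limit step in~\cite{SVK} cannot be
avoided.
\end{enumerate}
The kinematic wave model of~\cite{SVK} uses the same thin flows and contains the
spillback model, so these results carry over to it.

The idea behind (ii) is to read node labels as prices in an exchange market with gross
substitutes. Lemma~\ref{lem:sep} is an analogue of the inequality of Arrow, Block and
Hurwicz~\cite{ABH}, which Codenotti, Pemmaraju and Varadarajan~\cite{CPV} combined with
the ellipsoid method. The markets closest to our system have spending constraints, and
Bei, Garg and Hoefer~\cite{BGH} solved those in polynomial time. Our proof is direct
and uses none of these results. For (iii) we reduce from the threshold games of
Papadimitriou and Peng~\cite{PP}. The oscillation in (iv) is a spiral of a kind that is
familiar from discontinuous differential equations~\cite{Fil} and from cyclic negative
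feedback networks~\cite{GP}.

\paragraph{Outline.}
Section~\ref{sec:model} recalls the model. In Section~\ref{sec:pl} we turn the thin
flow conditions into a piecewise linear system and prove (i).
Section~\ref{sec:poly} contains the polynomial algorithm. In Section~\ref{sec:sim} we
build networks that simulate systems of switches, and Section~\ref{sec:hard} derives
(iii) and (iv) from them. Section~\ref{sec:outlook} lists open questions. Two technical
proofs are given in the appendix.

\section{Spillback Model}\label{sec:model}

The definitions and facts in this section are taken from~\cite[Sections~3--5]{SVK}.
A network is a directed graph $(V,E)$, possibly with parallel arcs, with a source $s$,
a sink $t\ne s$ and an inflow rate $r>0$. Each arc has a transit time $\tau_e\ge0$, an
outflow capacity $\nu_e>0$, an inflow capacity $\nu_e^+>0$ and a storage capacity
$\sigma_e\in(\nu_e^+\tau_e,\infty]$. All nodes are reachable from $s$, no arc enters
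$s$, and all cycles have positive transit time. Arcs leaving $s$ have
$\sigma_e=\infty$ and $\nu_e^+>r$. The Koch--Skutella model is the case in which all
storage capacities are infinite and the inflow capacities are too large to be reached.
In statements about computation, all finite numbers are rational and given in binary.

\paragraph{Feasible flows over time.}
A flow over time consists of bounded measurable in- and outflow rates
$f_e^+,f_e^-\ge0$ on $[0,\infty)$. They conserve flow at each node other than $t$,
where $s$ has supply rate $r$. Let $F_e^\pm$ be their integrals, which are zero at
negative times. At time $\xi$, arc $e$ has \emph{queue}
$z_e(\xi)=F_e^+(\xi-\tau_e)-F_e^-(\xi)$ and \emph{load}
$d_e(\xi)=F_e^+(\xi)-F_e^-(\xi)$. It is \emph{full} if $d_e(\xi)\ge\sigma_e$. Its
\emph{inflow bound} and \emph{push rate} are
\[
b_e^+(\xi)=\begin{cases}\min\{f_e^-(\xi),\nu_e^+\}&\text{if $e$ is full,}\\
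\nu_e^+&\text{otherwise,}\end{cases}
\qquad
b_e^-(\xi)=\begin{cases}\nu_e&\text{if }z_e(\xi)>0,\\
\min\{f_e^+(\xi-\tau_e),\nu_e\}&\text{otherwise.}\end{cases}
\]
The arc is \emph{throttled} if $f_e^-(\xi)<b_e^-(\xi)$. The flow is \emph{feasible} if
the following hold at all times.
\begin{itemize}
\item \emph{Inflow:} $f_e^+\le b_e^+$ for all arcs $e$.
\item \emph{Fair allocation:} each node $v$ has a number $c_v\in(0,1]$ with
$f_e^-=\min\{b_e^-,c_v\nu_e\}$ for all $e\in\delta^-(v)$. The largest such number is
the \emph{spillback factor} of $v$.
\item \emph{No slack:} if an arc entering $v$ is throttled, then $f_e^+=b_e^+$ for some
$e\in\delta^+(v)$.
\item \emph{No deadlock:} the full arcs contain no cycle.
\end{itemize}

\paragraph{Nash flows over time.}
Let $T_e(\xi)$ be the first time, not before $\xi+\tau_e$, at which $F_e^-$ reaches
$F_e^+(\xi)$. The \emph{earliest arrival times} are $\ell_s(\theta)=\theta$ and
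$\ell_v(\theta)=\min_{e=uv}T_e(\ell_u(\theta))$. An arc $e=uv$ is \emph{active} for
$\theta$ if it attains this minimum, and \emph{resetting} if
$T_e(\ell_u(\theta))>\ell_u(\theta)+\tau_e$. A feasible flow is a \emph{Nash flow over
time} if, for each $e=uv$, almost every $\xi$ with $f_e^+(\xi)>0$ equals
$\ell_u(\theta)$ for some $\theta$ for which $e$ is active.

\paragraph{Spillback thin flows.}
An \emph{instance} consists of an acyclic graph $(V,E)$ in which all nodes are
reachable from $s$, a sink $t$, a value $r>0$, capacities $\nu_e>0$, inflow bounds
$b_e\in(0,\infty]$ and a set $E^*\subseteq E$ of resetting arcs. A \emph{spillback thin
flow} is a static $s$-$t$-flow $x'$ of value $r$, together with labels $\ell'_v\ge0$
and factors $c_v\in(0,1]$, such that
\begin{align}
\ell'_s&=1/c_s,\tag{TF1}\\
\ell'_v&=\min\nolimits_{e\in\delta^-(v)}\rho_e&&\text{for }v\ne s,\tag{TF2}\\
\ell'_v&=\rho_e&&\text{for }e=uv\text{ with }x'_e>0,\tag{TF3}\\
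\ell'_v&\ge\max\nolimits_{e\in\delta^+(v)}x'_e/b_e&&\text{for all }v,\tag{TF4}\\
\ell'_v&=\max\nolimits_{e\in\delta^+(v)}x'_e/b_e&&\text{if }c_v<1.\tag{TF5}
\end{align}
Here $\max\emptyset=0$, and for $e=uv$ we put $\rho_e=x'_e/(c_v\nu_e)$ if $e\in E^*$
and $\rho_e=\max\{\ell'_u,x'_e/(c_v\nu_e)\}$ otherwise. A \emph{thin flow with
resetting} is the special case $b\equiv\infty$, $c\equiv1$.

Call $\Delta_e(\theta)=\ell_v(\theta)-\ell_u(\theta)-\tau_e$ the \emph{margin} of
$e=uv$. Every Nash flow over time has the following properties.
\begin{itemize}
\item[(F1)] Loads never exceed storage capacities. The functions $\ell_v$ and
$x_e(\theta):=F_e^+(\ell_u(\theta))$ are nondecreasing and Lipschitz continuous, and
$x_e(\theta)=F_e^-(\ell_v(\theta))$.
\item[(F2)] An arc is active if and only if $\Delta_e\ge0$, and resetting if and only
if $\Delta_e>0$.
\item[(F3)] For almost all $\theta$, the derivative $x'(\theta)$ vanishes on the
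inactive arcs. Together with $\ell'(\theta)$ and the factors $c_v(\ell_v(\theta))$, it
is a spillback thin flow on the active arcs, with resetting on the resetting arcs and
with inflow bounds $b_e^+(\ell_u(\theta))$.
\end{itemize}

\paragraph{Phases.}
A Nash flow over time is \emph{piecewise linear} on $[0,\phi]$ if this interval splits
into finitely many \emph{phases} on which all $\ell_v$ and $x_e$ are affine. The
construction of~\cite{SVK} computes a spillback thin flow for the current time and
extends $\ell$ and $x$ with these slopes. The phase ends when a nonzero margin reaches
zero, an arc becomes full, or an inflow bound changes. In the Koch--Skutella model only
the first of these events can occur.

\section{Spillback Thin Flows as a Piecewise Linear System}\label{sec:pl}

This section and the next are purely static, so we drop the primes. A node that cannot
reach $t$ carries no flow. We may delete such nodes, and afterwards give them $c_v=1$
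and the labels prescribed by (TF2). We therefore assume that every node lies on an
$s$-$t$-path.

The thin flow conditions are quadratic, but the substitution $m_v=c_v\ell_v$ makes them
piecewise linear. A \emph{solution} is a triple $(x,\ell,m)$, where $x$ is an
$s$-$t$-flow of value $r$, $m\ge0$ and $m_s=1$, such that for all nodes $u$ and all
arcs $e=uv$,
\begin{align}
\ell_u&=\max\Big\{m_u,\ \max_{e\in\delta^+(u)}x_e/b_e\Big\},\tag{R1}\\
x_e&\in\begin{cases}
\{\nu_em_v\}&\text{if }e\in E^*\text{ or }\ell_u<\ell_v,\\
[0,\nu_em_v]&\text{if }e\notin E^*\text{ and }\ell_u=\ell_v,\\
\{0\}&\text{if }e\notin E^*\text{ and }\ell_u>\ell_v.
\end{cases}\tag{R2}
\end{align}

\begin{lemma}\label{lem:translate}
\begin{enumerate}
\item In every solution, $m_v>0$ for all $v$.
\item Every spillback thin flow gives a solution with $m_v=c_v\ell_v$. This part does
not require that all nodes reach $t$.
\item Every solution can be turned in polynomial time into a spillback thin flow with
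the same $x$ and with $c_v=m_v/\ell_v$.
\end{enumerate}
\end{lemma}

The proof is in the appendix. We write $\med$ for the median of three numbers.

\begin{theorem}\label{thm:ppad}
Every instance has a rational solution and a rational spillback thin flow of polynomial
encoding length. Finding them is in PPAD.
\end{theorem}

\begin{proof}
We use the following result of Etessami and Yannakakis~\cite[Section~5]{EY}. Suppose a
self-map of a rational box is given by a circuit with rational constants and the gates
$+$, $-$, $\max$, $\min$ and multiplication by a constant. Then it has a rational fixed
point of polynomial encoding length, and finding one is in PPAD.

Choose a rational $M$ larger than $1$, all $r/\nu_e$ and all $r/b_e$. Consider the box
given by $0\le x_e\le\nu_eM$ for $e\in E$ and $0\le m_v\le M$ for $v\ne s$. Put
$m_s=1$ and define $\ell$ by (R1). Let $\ex(v)=x(\delta^-(v))-x(\delta^+(v))$ for
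$v\neq s,t$, and $\ex(t)=x(\delta^-(t))-r$. Map the box to itself by
\[
x_e\mapsto\begin{cases}\nu_em_v&\text{if }e=uv\in E^*,\\
\med(0,\,x_e+\ell_v-\ell_u,\,\nu_em_v)&\text{if }e=uv\notin E^*,\end{cases}
\qquad m_v\mapsto\med(0,\,m_v-\ex(v),\,M).
\]
By Lemma~\ref{lem:translate} it suffices to show that every fixed point is a solution.
A fixed point satisfies (R1) and (R2), so only flow conservation has to be checked.

We have $\ex(v)\le0$ for all $v\ne s$. For $m_v>0$ this follows from the fixed point
equation, and for $m_v=0$ no flow enters $v$. So $t$ is the only node with positive net
inflow, and this inflow is at most $r$. As the graph is acyclic, path decomposition
gives $x_e\le r$ for all $e$.

Suppose that $v$ is the first node in a topological order with $m_v=M$, and let $e=uv$
be an arc. Then $\ell_u<M\le\ell_v$ by (R1), and (R2) gives $x_e=\nu_eM>r$, a
contradiction. Hence $m_v<M$ for all $v\neq s$, and the fixed point equation gives
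$\ex(v)\ge0$. So $\ex\equiv0$.
\end{proof}

\paragraph{Introductory example.}
Suppose a node $g$ has to pass on $4$ units of flow. It is fed by resetting arcs of
total capacity $8$ and by a non-resetting arc from $s$ of capacity $8$, and
$\ell_s=1$. By (R2), we have $m_g=\frac14$ if $\ell_g>1$ and $m_g=\frac12$ if
$\ell_g<1$. Without spillback $m_g=\ell_g$, and only the second case is possible. With
spillback, a full arc leaving $g$ can dictate $\ell_g$ through (R1). Then $g$ acts as
an inverting switch, since a large $\ell_g$ produces a small $m_g$. The next section
shows that the system has a convex structure when such switches are absent.

\section{Computation of Thin Flows without Throttling}\label{sec:poly}

We first ignore the inflow bounds, so that (R1) reads $\ell=m$. Add a resetting arc
$ts$ of capacity $r$. A \emph{labeling} is a vector $\ell\in\R^V_{>0}$ with $\ell_s=1$.
Let $X(\ell)$ be the box of all vectors $x$ on the enlarged arc set that satisfy (R2)
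with $m=\ell$. In particular, $x_{ts}=r$. Call $\ell$ \emph{balanced} if $X(\ell)$
contains a circulation. This can be tested, and the circulation found, by one maximum
flow computation. By Lemma~\ref{lem:translate}(i), the solutions for $b\equiv\infty$
are exactly the balanced labelings with their circulations.

The next lemma shows that the violation of flow conservation at any labeling yields a
linear inequality for all balanced labelings.

\begin{lemma}\label{lem:sep}
Let $\bar\ell$ be a labeling and $\bar x\in X(\bar\ell)$ a circulation. Let $\ell$ be
any labeling and $x\in X(\ell)$, and put
\[
\gamma_v=\frac{x(\delta^-(v))-x(\delta^+(v))}{\ell_v}.
\]
Then $\gamma^{\top}\bar\ell\le0=\gamma^{\top}\ell$. If $\gamma^{\top}\bar\ell=0$, then
$\bar x\in X(\ell)$, and $\ell_v=\bar\ell_v$ at every node through which $\bar x$ sends
flow.
\end{lemma}

\begin{proof}
The net inflows sum to zero, so $\gamma^{\top}\ell=0$. Let $q_v=\bar\ell_v/\ell_v$. We
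claim that every arc $e=uv$ satisfies
\begin{equation}\label{eq:key}
x_e\,(q_v-q_u)\ \le\ \bar x_e\Big(1-\frac{q_u}{q_v}\Big)\ \le\
\bar x_e\,(\ln q_v-\ln q_u).
\end{equation}
The second inequality is $\ln\alpha\le\alpha-1$ for $\alpha=q_u/q_v$. For the first,
put $\eta=x_e/(\nu_e\ell_v)$ and $\bar\eta=\bar x_e/(\nu_e\bar\ell_v)$, both in
$[0,1]$. The middle term minus the left term equals
\[
\nu_e\ell_v\,(\bar\eta-\eta)(q_v-q_u).
\]
On a resetting arc, $\bar\eta=\eta=1$. Now let $e$ be non-resetting. If $q_v>q_u$, then
$\bar\ell_v/\bar\ell_u>\ell_v/\ell_u$. So the first ratio exceeds $1$ or the second is
below $1$. By (R2) this means $\bar\eta=1$ or $\eta=0$, and in both cases
$\bar\eta\ge\eta$. By symmetry, $q_v<q_u$ implies $\bar\eta\le\eta$. This
proves~\eqref{eq:key}.

Sum~\eqref{eq:key} over all arcs. The left terms add up to $\gamma^{\top}\bar\ell$. The
right terms add up to $0$, because $\bar x$ is a circulation. Hence
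$\gamma^{\top}\bar\ell\le0$.

Suppose that equality holds. Then~\eqref{eq:key} is tight on every arc. The second
inequality forces $q_u=q_v$ whenever $\bar x_e>0$. So the middle term always vanishes,
and $q_u=q_v$ also whenever $x_e>0$. On $E$, the flow $\bar x$ decomposes into
$s$-$t$-paths, and $q_s=1$. Thus $\ell$ and $\bar\ell$ agree on these paths, and every
positive $\bar x_e$ satisfies (R2) for $\ell$.

Finally, let $\bar x_e=0$. Then $e$ is non-resetting and $\bar\ell_u\ge\bar\ell_v$. If
$\ell_u<\ell_v$, we would get $x_e>0$, hence $q_u=q_v$, and hence
$\bar\ell_u<\bar\ell_v$. So $\ell_u\ge\ell_v$, and $\bar x_e=0$ satisfies (R2) for
$\ell$.
\end{proof}

If $x$ is a circulation too, then $\gamma=0$. In this way the lemma also recovers the
uniqueness of labels~\cite{CCL} at the nodes that carry flow.

\begin{theorem}\label{thm:poly}
There is a polynomial-time algorithm that, for any instance, returns a spillback thin
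flow with $c\equiv1$ or correctly reports that none exists. In particular, thin flows
with resetting can be computed in polynomial time.
\end{theorem}

\begin{proof}
We use the ellipsoid method in the following form~\cite[Theorem~6.4.1]{GLS}. Let
$K\subseteq\R^d$ be a polyhedron that is defined by inequalities of encoding length at
most $\varphi$ each. Given $d$, $\varphi$ and a strong separation oracle for $K$, one
can find a point of $K$, or decide that $K$ is empty, in oracle-polynomial time.

By Theorem~\ref{thm:ppad} with $b\equiv\infty$, there is a balanced labeling $\bar\ell$
of polynomial encoding length. We run the method on $K=\{\bar\ell\}$. Although we do
not know $\bar\ell$, we can treat a query $\ell\in\Q^V$ as follows.
\begin{itemize}
\item If $\ell_s\ne1$ or some $\ell_v\le0$, this coordinate separates $\ell$ from $K$.
\item If $\ell$ is a balanced labeling, stop and return it.
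\item Otherwise take any vertex $x$ of the box $X(\ell)$ and answer with the vector
$\gamma$ of Lemma~\ref{lem:sep}. As $\ell$ is not balanced, the lemma gives
$\gamma^{\top}\bar\ell<\gamma^{\top}\ell$.
\end{itemize}
Each query takes polynomial time, and all answers are those of a valid separation
oracle for $K$. So after polynomial time we have either stopped or found $\bar\ell$.
Either way we hold a balanced labeling $\ell$.

Now test by a maximum flow computation whether $X(\ell)$ contains a circulation $x$
with $x_e\le b_e\ell_u$ for all $e=uv\in E$. If so, $(x,\ell,\ell)$ is a solution, and
Lemma~\ref{lem:translate}(iii) gives a spillback thin flow with $c\equiv1$. For
$b\equiv\infty$ the test always succeeds.

Conversely, let $(\hat x,\hat\ell)$ be any spillback thin flow with $c\equiv1$. By
Lemma~\ref{lem:translate}, $\hat\ell$ is a balanced labeling with circulation $\hat x$.
Apply Lemma~\ref{lem:sep} to this pair and to a circulation in $X(\ell)$, so that
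$\gamma=0$. We obtain $\hat x\in X(\ell)$, and $\ell_u=\hat\ell_u$ for every arc $e=uv$
with $\hat x_e>0$. By (TF4), $\hat x$ passes the test.
\end{proof}

\begin{corollary}\label{cor:ks}
In the Koch--Skutella model, the first $N$ phases of a Nash flow over time can be
computed in time polynomial in $N$ and the size of the network.
\end{corollary}

\begin{proof}
The instance of a phase is determined by its active and resetting arcs. So by
Theorem~\ref{thm:poly}, the time to find its thin flow, and the size of this thin flow,
are bounded by one polynomial $P$ in the size of the network. A phase of finite length
that starts at $\phi$ has length $|\Delta_e(\phi)|/|\ell'_v-\ell'_u|$ for some arc
$e=uv$. Consider the transit times and the current values of $\ell$ and $x$. One phase
multiplies their common denominator, and their largest absolute value, by at most
$2^{O(P)}$. Hence their encoding length grows at most linearly in $N$.
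\end{proof}

\begin{remark}
The solutions for $b\equiv\infty$ are also the optima of a convex program. Consider all
pairs of a labeling $\ell$ and a circulation $x$ with $0\le x_e\le\nu_e\ell_v$ for
$e=uv$, with equality $x_e=\nu_e\ell_v$ on the resetting arcs. Minimize
\[
\sum_{e=uv\text{ resetting}}\nu_e\ell_v\ln\frac{\ell_v}{\ell_u}\ +
\sum_{e=uv\text{ non-resetting}}\nu_e\max\Big\{0,\ \ell_v\ln\frac{\ell_v}{\ell_u}\Big\}.
\]
Each term is convex. It is at least $x_e\ln(\ell_v/\ell_u)$, with equality exactly if
$e$ satisfies (R2), and these lower bounds sum to $0$. The program resembles that of
Devanur, Garg and V\'egh~\cite{DGV} for linear exchange markets.
\end{remark}

\section{From Switches to Networks}\label{sec:sim}

We now wire the switches of the introductory example together. Let
$W\in\Q_{\ge0}^{n\times n}$ have all row and column sums at most $\frac1{16}$, and
write $w_i$ for its $i$-th row sum. Let $\kappa\in[0,\frac1{16}]$ be rational and let
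$p^0\in\Q^n_{\le0}$. The associated \emph{switching system} asks for a Lipschitz
function $p$ with $p(1)=p^0$, and a function $y$ with values in $[0,1]^n$, such that
almost everywhere
\begin{equation}\label{eq:switch}
p_i'=\sum_jW_{ij}y_j-\kappa,\qquad y_i=0\ \text{ if }p_i>0,\qquad
y_i=1\ \text{ if }p_i<0.
\end{equation}

\paragraph{The network.}
The network $\mathcal N(W,\kappa,p^0)$ has inflow rate $r=48n$. Its nodes are $s$, $t$
and $a_i,g_i,h_i,k_i$ for $i=1,\dots,n$. Node $a_i$ forms the sum
in~\eqref{eq:switch}, and node $h_i$ copies its label. A full arc passes this label
back to $g_i$, which acts as the switch. Node $k_i$ keeps the outflow of $g_i$
constant. There are \emph{early} and \emph{late} arcs, with the following outflow
capacities.
\[
\begin{array}{l|l@{\qquad\qquad}l|l}
\text{early arc}&\nu_e&\text{late arc}&\nu_e\\ \hline
sa_i&14&a_ih_i&6\\
a_ig_j\ \ (\text{if }W_{ij}>0)&64W_{ij}&g_ik_i&6\\
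sg_j&8-64\sum_iW_{ij}&e_i=sg_i&8\\
g_ih_i,\ sk_i&2&a_it&\beta_i:=2-4\kappa-4w_i\\
a_it,\ h_it,\ k_it&1&st&9n-\sum_i\beta_i
\end{array}
\]
The graph is acyclic, all capacities are positive, and $\beta_i\in[\frac32,2]$. Put
\[
\lambda_s=1,\qquad\lambda_{a_i}=\frac{16+128w_i}{14}\in\Big[\frac87,\frac{12}7\Big],
\qquad\lambda_{g_i}=2,\qquad\lambda_{h_i}=\lambda_{k_i}=8,\qquad\lambda_t=16.
\]
Early arcs have transit time $0$. A late arc $uv$ has transit time
$\lambda_v-\lambda_u>0$, except that $\tau_{e_i}=1-p_i^0$. The arcs $g_ih_i$ have
storage capacity $12$, and all other storage capacities are infinite. All inflow
capacities equal $\nu^+=r+\sum_e\nu_e$.

The values $\lambda$ will be the slopes of the first phase, which ends at $\theta=1$.
At that moment the arcs $g_ih_i$ become full, and so do no others. The late arcs become
active at the same moment, apart from the arcs $e_i$ with $p_i^0<0$.

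\paragraph{Trajectories.}
To treat Nash flows and single thin flows at once, we isolate the properties we need. A
\emph{trajectory} on $[1,1+\delta]$ consists of Lipschitz functions $\ell_v$ and $x_e$
and functions $m_v\ge0$. We require that $\ell(1)=\lambda$, that
$\ell_s(\theta)=\theta$, and that all early arcs have positive margin throughout. In
addition, the following must hold almost everywhere.
\begin{itemize}
\item[(T1)] The vector $x'$ is an $s$-$t$-flow of value $r$. For $e=uv$ we have
$0\le x'_e\le\nu_em_v$, with $x'_e=\nu_em_v$ if $\Delta_e>0$ and $x'_e=0$ if
$\Delta_e<0$.
\item[(T2)] $m_v=\ell'_v$ for all $v\notin\{g_1,\dots,g_n\}$.
\item[(T3)] The \emph{free space}
$\psi_i(\theta)=\int_1^\theta(2\ell'_{g_i}-x'_{g_ih_i})$ is nonnegative, and
$m_{g_i}=\ell'_{g_i}$ wherever it is positive.
\end{itemize}

\begin{lemma}\label{lem:sim}
For every trajectory, $p_i=\Delta_{e_i}$ and $y_i=4m_{g_i}-1$ solve the switching
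system~\eqref{eq:switch}. Moreover, $0\le\ell'_v\le4$ for all $v$ almost everywhere.
\end{lemma}

\begin{proof}
All statements about derivatives are meant almost everywhere. At time $1$, arc $e_i$
has margin $p_i^0$ and all other late arcs have margin $0$. Each early arc $e=uv$
carries $x'_e=\nu_em_v$. Put $L=m_t=\ell'_t$, and let $\chi_i\in[0,\beta_iL]$ be the
value of $x'$ on the late arc $a_it$. Flow conservation at $h_i$, $k_i$, $g_i$ and
$a_i$ reads
\begin{align}
2m_{h_i}+x'_{a_ih_i}&=L,\qquad\qquad 2m_{k_i}+x'_{g_ik_i}=L,\label{eq:hk}\\
8m_{g_i}+x'_{e_i}&=2m_{h_i}+x'_{g_ik_i},\label{eq:g}\\
14m_{a_i}&=64\sum\nolimits_jW_{ij}m_{g_j}+x'_{a_ih_i}+L+\chi_i.\label{eq:a}
\end{align}

\emph{Step 1: $L=4$.} The arcs entering $t$ have total capacity $12n$, so $L\ge4$.
From~\eqref{eq:hk} and (T1) we get $m_{h_i},m_{k_i}\in[L/8,L/2]$ and
$x'_{a_ih_i},x'_{g_ik_i}\le3L/4$. Then~\eqref{eq:g} gives $m_{g_i}\le7L/32$,
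and~\eqref{eq:a} gives
\begin{equation}\label{eq:abound}
14m_{a_i}\le\tfrac78L+\tfrac34L+L+2L=\tfrac{37}8L.
\end{equation}
So $\ell'_{a_i}<L$, and also $\ell'_s=1<L$. The margins of the late arcs into $t$ are
therefore positive for $\theta>1$. By (T1), $12nL=48n$ and $\chi_i=\beta_iL$. Hence
$L=4$ and $\chi_i=4\beta_i\ge6$. Now~\eqref{eq:a} and~\eqref{eq:abound} give
$10\le14m_{a_i}\le\frac{37}2$, and in particular $\frac12<m_{a_i}<2$.

\emph{Step 2: $m_{h_i}=m_{a_i}$.} The margin $\Delta$ of $a_ih_i$ has derivative
$m_{h_i}-m_{a_i}$. By~\eqref{eq:hk} and (T1), we have $m_{h_i}=\frac12$ where
$\Delta>0$ and $m_{h_i}=2$ where $\Delta<0$. Thus $(\Delta^2)'\le0$. Since
$\Delta(1)=0$, it follows that $\Delta\equiv0$, which proves the claim.

\emph{Step 3: $\ell'_{g_i}=m_{a_i}$.} As $m_{h_i}>\frac12$, equation~\eqref{eq:g} gives
$8m_{g_i}\le2m_{h_i}+3<8m_{h_i}$. Where $\psi_i>0$, property (T3) therefore yields
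$\psi_i'=2m_{g_i}-2m_{h_i}<0$. Since $\psi_i\ge0$ and $\psi_i(1)=0$, we get
$\psi_i\equiv0$. So $\ell'_{g_i}=m_{h_i}=m_{a_i}$.

\emph{Step 4: the switch.} We now know that $\frac12<\ell'_{g_i}<2$. The argument of
Step 2 thus applies to $g_ik_i$ and gives $m_{k_i}=\ell'_{g_i}=m_{h_i}$.
By~\eqref{eq:hk}, equation~\eqref{eq:g} becomes $8m_{g_i}+x'_{e_i}=4$. By (T1), $m_{g_i}$
lies in $[\frac14,\frac12]$, equals $\frac14$ if $p_i>0$, and equals $\frac12$ if
$p_i<0$. These are the conditions on $y_i$.

Finally, insert $m_{g_j}=(1+y_j)/4$ and $x'_{a_ih_i}=4-2m_{a_i}$ into~\eqref{eq:a}:
\[
16m_{a_i}=16w_i+16\sum_jW_{ij}y_j+8+4\beta_i
=16\Big(1+\sum_jW_{ij}y_j-\kappa\Big).
\]
Since $p_i'=\ell'_{g_i}-1=m_{a_i}-1$, this is~\eqref{eq:switch}. All slopes other than
$\ell'_t=4$ lie in $(\frac12,2)$.
\end{proof}

\begin{lemma}\label{lem:nash}
Consider a Nash flow over time in $\mathcal N(W,\kappa,p^0)$ whose labels are affine on
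$[0,\varepsilon]$ for some $\varepsilon>0$. Then $\ell(\theta)=\theta\lambda$ on
$[0,1]$. With $m_v(\theta)=c_v(\ell_v(\theta))\,\ell'_v(\theta)$, the flow is a
trajectory on $[1,1+\frac1{30}]$.
\end{lemma}

The proof is in the appendix.

\section{Hardness and the Number of Phases}\label{sec:hard}

A \emph{threshold game} is given by sets $N_1,\dots,N_n\subseteq\{1,\dots,n\}$ and a
rational threshold $\omega\in(0,1)$. An \emph{equilibrium} is a vector $y\in[0,1]^n$
with $y_i=0$ if $\sum_{j\in N_i}y_j>\omega$ and $y_i=1$ if
$\sum_{j\in N_i}y_j<\omega$. Papadimitriou and Peng~\cite[Section~4]{PP} proved that
finding an equilibrium is PPAD-hard, even up to a small constant error.

\begin{theorem}\label{thm:hard}
\begin{enumerate}
\item Computing a spillback thin flow is PPAD-complete.
\item It is PPAD-hard to compute, for a given acyclic network, the phases of a Nash
flow over time that is piecewise linear on $[0,1+\varepsilon]$, even if the algorithm
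may choose $\varepsilon>0$. On the hard networks the first phase is $[0,1]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given a threshold game, put $W_{ij}=1/(16n)$ for $j\in N_i$ and $W_{ij}=0$ otherwise.
Let $\kappa=\omega/(16n)$ and $p^0=0$. The network $\mathcal N(W,\kappa,0)$ can be
built in polynomial time.

Consider a trajectory on which $x'$ is constant. The early arc $sg_i$ determines
$m_{g_i}=x'_{sg_i}/\nu_{sg_i}$. So the vector $y$ of Lemma~\ref{lem:sim} is constant
and can be read off from $x'$. The lemma gives
\[
p_i(\theta)=\frac{\theta-1}{16n}\Big(\sum_{j\in N_i}y_j-\omega\Big),
\]
and the sign conditions in~\eqref{eq:switch} say that $y$ is an equilibrium of the
game. By Lemma~\ref{lem:nash}, a flow as in (ii) is such a trajectory immediately after
time $1$. This proves (ii).

For (i), membership is Theorem~\ref{thm:ppad}. For hardness, take the graph and the
capacities of $\mathcal N(W,\kappa,0)$, and let $E^*$ be the set of early arcs. Put
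$b_e=2$ on the arcs $g_ih_i$ and $b_e=\nu^+$ on all others. By
Lemma~\ref{lem:translate}, any spillback thin flow gives a solution $(x',\ell',m)$.
By flow conservation and (R2), each arc $e=uv$ has $x'_e\le\nu^+m_u$. So (R1) reduces
to
\[
\ell'_{g_i}=\max\{m_{g_i},\,x'_{g_ih_i}/2\},\qquad\ell'_v=m_v\ \text{ for all other }v.
\]
Define $\ell(\theta)=\lambda+(\theta-1)\ell'$ and $x(\theta)=\theta x'$. For $\theta$
close to $1$ the early margins are positive, and a late arc $uv$ has margin
$(\theta-1)(\ell'_v-\ell'_u)$. So (R2) gives (T1), and the displayed equations give
(T2) and (T3). We obtain a trajectory with constant $x'$, and from it an equilibrium of
the game.
\end{proof}

The same construction produces equilibria whose phases accumulate.

\begin{theorem}\label{thm:zeno}
There is an acyclic network with $14$ nodes and rational data in which no Nash flow
over time is piecewise linear on $[0,2]$.
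\end{theorem}

\begin{proof}
Let $n=3$, with indices taken modulo $3$. Put $W_{ii}=\frac1{48}$,
$W_{i,i-1}=\frac2{48}$ and $W_{i,i+1}=0$. Let $\kappa=\frac1{32}$ and
$p^0=(-10^{-4},0,0)$. Suppose that some Nash flow over time in
$\mathcal N(W,\kappa,p^0)$ is piecewise linear on $[0,2]$. By Lemmas~\ref{lem:sim}
and~\ref{lem:nash}, there is a solution $p$ of~\eqref{eq:switch} on $[1,1+\frac1{30}]$
with finitely many affine pieces. It satisfies
\[
48\,p_i'=y_i+2y_{i-1}-\tfrac32 .
\]
If $p_{i-1}\ne0$, then $y_{i-1}\in\{0,1\}$, and so $p_i'\ne0$. Hence, if one coordinate
of $p$ vanishes on an interval, all three do. It follows that at all but finitely many
times with $p\ne0$, every coordinate is nonzero. Where $p_i$ and $p_{i-1}$ are nonzero,
\begin{equation}\label{eq:abs}
48\,|p_i|'=\begin{cases}
-\frac32&\text{if $p_i$ and $p_{i-1}$ have the same sign,}\\[2pt]
+\frac12&\text{otherwise.}\end{cases}
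\end{equation}
On a cycle of length three, at least one pair of neighbors has the same sign. Therefore
$\|p\|_1'\le-\frac1{96}$ as long as $p\ne0$. So there is a first time $\theta_\infty$
with $p(\theta_\infty)=0$, and
$1<\theta_\infty\le1+96\cdot10^{-4}<1+\frac1{30}$.

In the interior of the last affine piece before $\theta_\infty$, all coordinates are
nonzero and all $|p_i|$ decrease. By~\eqref{eq:abs}, the three coordinates have the
same sign there. Let $\theta_0$ be the last time before $\theta_\infty$ at which some
coordinate vanishes. It exists because $p_2(1)=0$. The signs do not change on
$(\theta_0,\theta_\infty)$, so by~\eqref{eq:abs} every $|p_i|$ is strictly decreasing
on this whole interval. This is impossible for the coordinate that vanishes at
$\theta_0$.
\end{proof}

\section{Conclusion and Outlook}\label{sec:outlook}

A phase of a Nash flow over time can be computed in polynomial time if no throttling is
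needed, and the general problem is PPAD-complete. Spillback can also force infinitely
many phases into a bounded time interval.

Several questions remain open. Our algorithm is only weakly polynomial. The strongly
polynomial algorithm of Garg and V\'egh~\cite{GV} for linear exchange markets may be a
guide to removing this restriction. Our hard instances need resetting arcs, so the
complexity of spillback thin flows with $E^*=\emptyset$ is not settled. Finally,
Theorem~\ref{thm:zeno} depends on spillback, and it does not decide whether the number
of phases is finite in the Koch--Skutella model.

\section{Appendix -- Technical Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:translate}]
(i) Flow enters $t$, so $m_t>0$ by (R2). Let $e=uv$ be an arc with $m_v>0$, and suppose
that $m_u=0$. Then $u\ne s$ and no flow enters $u$, so none leaves it. By (R1),
$\ell_u=0<m_v\le\ell_v$. Now (R2) gives $x_e=\nu_em_v>0$, a contradiction. Since every
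node reaches $t$, the claim follows.

(ii) Condition (TF1) says that $m_s=1$. Conditions (TF4) and (TF5), together with
$c_u\le1$, give (R1). For (R2), let $e=uv$.

Suppose that $x_e>0$. If $e\in E^*$, then (TF3) gives $x_e=\nu_em_v$. If $e\notin E^*$,
it gives $\ell_u\le\ell_v$ and $x_e\le\nu_em_v$, with at least one of the two tight.

Suppose that $x_e=0$. If $e\in E^*$, then (TF2) gives $\ell_v=0$, and so
$x_e=\nu_em_v$. If $e\notin E^*$, it gives $\ell_v\le\ell_u$. In all cases (R2) holds.

(iii) By (i) and (R1), $c_v=m_v/\ell_v$ lies in $(0,1]$, and (TF1), (TF4) and (TF5)
hold. By (R2), every arc $e=uv$ has $\ell_v\le\rho_e$, with equality if $x_e>0$. So
(TF3) holds, and (TF2) can fail only at nodes $v\neq s$ without flow.

Such a node has $m_v=\ell_v$ by (R1), and by (i) and (R2) no resetting arc is incident
to it. Go through these nodes in topological order, and raise $m_v=\ell_v$ to
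$\min_{uv\in E}\ell_u$. The arcs at $v$ carry no flow, and the label of the tail of
each of them remains at least the label of its head. So (R1), (R2) and the factors $c$
are preserved, and (TF2) now holds at $v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nash}]
By (F2), (F3) and Lemma~\ref{lem:translate}(ii), property (T1) holds for almost all
$\theta\ge0$. By flow conservation, no inflow rate ever reaches $\nu^+$. So the no
slack condition implies
\begin{equation}\label{eq:c}
c_v(\xi)=1\quad\text{unless $v=g_i$ for some $i$ and $g_ih_i$ is full at time $\xi$.}
\end{equation}
In particular, (T2) holds for almost all $\theta\ge0$.

Note that $\lambda_v-\lambda_u\ge\frac17$ on every early arc $uv$. Moreover, the values
$\nu_e\lambda_v$ on the early arcs $e=uv$ form an $s$-$t$-flow of value $r$. This flow
sends $16$ units through each $g_i$, $h_i$ and $k_i$, and $16+128w_i$ units through
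$a_i$. Hence $\lambda$ is a balanced labeling for the graph of early arcs with
$E^*=\emptyset$, and its circulation passes through every node.

\emph{The start.} Early arcs have transit time $0$, so $\ell(0)=0$ and
$\ell(\theta)=\theta\mu$ near $0$ for some vector $\mu$. For small $\theta$, the late
margins are negative and no arc is full at the times $\ell_v(\theta)$. So $m=\mu$
by~\eqref{eq:c}. An early arc $uv$ has margin $\theta(\mu_v-\mu_u)$. By (T1), the
triple $(x'(\theta),\mu,\mu)$ is therefore a solution on the early arcs with
$E^*=\emptyset$ and $b\equiv\infty$, for almost all small $\theta$. By
Lemma~\ref{lem:translate}(i), $\mu$ is a balanced labeling. Lemma~\ref{lem:sep} with
$\gamma=0$ gives $\mu=\lambda$.

\emph{The first phase.} Let $\theta^*\in(0,1]$ be maximal such that
$\ell(\theta)=\theta\lambda$ on $[0,\theta^*]$. Fix $e=g_ih_i$. By (T1) and (T2), we
have $x'_e=2\ell'_{h_i}=16$ on this interval. So (F1) gives
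\begin{equation}\label{eq:out}
F_e^-(\xi)=2\xi\qquad\text{for }0\le\xi\le8\theta^*.
\end{equation}
It follows that $d_e(\ell_{g_i}(\theta))=16\theta-4\theta=12\theta$ on $[0,\theta^*]$.

Suppose that $\theta^*<1$. By continuity, on a short interval after $\theta^*$ the
early margins are positive, the late margins are negative, and no arc $g_ih_i$ is full
at time $\ell_{g_i}(\theta)$. There each early arc $uv$ carries $\nu_{uv}\ell'_v$, and
the late arcs carry nothing. Flow conservation then determines $\ell'$ node by node,
backwards from $t$, and gives $\ell'=\lambda$. This contradicts the maximality of
$\theta^*$. Hence $\theta^*=1$.

\emph{After time $1$.} Let $\theta\ge1$ with $\ell_{g_i}(\theta)\le8$.
By~\eqref{eq:out},
\[
\sigma_e-d_e(\ell_{g_i}(\theta))=12-x_e(\theta)+2\ell_{g_i}(\theta)=\psi_i(\theta),
\]
where the last equality uses $x_e(1)=16$ and $\ell_{g_i}(1)=2$. So (T3) follows from
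(F1) and~\eqref{eq:c}.

Thus the flow is a trajectory on $[1,1+\delta]$, provided that the early margins are
positive and all $\ell_{g_i}<8$ on this interval. These strict inequalities hold at
time $1$. As long as they hold, Lemma~\ref{lem:sim} keeps all slopes in $[0,4]$. The
early margins are then at least $\frac17-4\delta$, and $\ell_{g_i}\le2+4\delta$. Since
$\frac4{30}<\frac17$, continuity shows that the strict inequalities hold on all of
$[1,1+\frac1{30}]$.
\end{proof}

\end{document}
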